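\documentclass[aps,final,12pt,tightenlines]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Gravitational Wave Test of the Strong Equivalence Principle\\
in the Potential of the Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Strong Equivalence Principle (SEP) requires gravitational waves and light
to suffer the same Shapiro delay. The tightest limit quoted on their fractional
difference, $|\Delta|<4.6\times10^{-11}$ from GW170817, uses the potential of
the Virgo cluster alone. Such limits have been challenged because the sum over
all masses diverges and the potential has no defined zero. We take the
potential to be the retarded, covariant extension of $GM/r$. Every mass then
contributes with the same sign, the total is finite and exceeds $5.5c^{2}$, and
it grows with cosmic time at a known rate. With no added constant, as in the
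earlier tests, GW170817 gives $|\Delta|<5\times10^{-17}$. We also show that one
event constrains $\Delta$ when the zero of the potential is arbitrary, because
a constant can hide the effect only for sources in a thin shell of distance.
This gives $|\Delta|\leq2\times10^{-12}$ at 90\% confidence for every choice of
the zero. Both limits weaken by a factor of less than five if the gamma rays
were emitted up to 10 s after the merger.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The universality of free fall is the empirical basis of the metric description
of gravity. The Strong Equivalence Principle (SEP) extends this universality to
gravitational energy \cite{Will}. For the binding energy of massive bodies it
has been checked at the level of $10^{-4}$ by lunar laser ranging \cite{LLR},
and of $10^{-5}$ by the timing of the pulsar PSR J0337+1715 \cite{Triple}. For
radiation, the SEP requires gravitational waves (GW) to follow the same null
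geodesics as light. The two must then suffer the same Shapiro delay
\cite{Shapiro}. We denote by $\Delta$ the fractional excess of the delay of the
GW. In terms of the post-Newtonian parameters often assigned to the two
messengers, $\Delta=(\gamma_{\rm GW}-\gamma_{\rm EM})/2$.

The comparison became possible with the neutron star merger GW170817, whose
gamma rays arrived $1.74\pm0.05$ s after the GW \cite{GW170817,GRB}. The
discovery team used the Milky Way potential to obtain
$-2.6\times10^{-7}\leq2\Delta\leq1.2\times10^{-6}$ \cite{GRB}. Wang et al.\
estimated the potential from the local galaxy flow and found
$2|\Delta|\lesssim3.4\times10^{-9}$ \cite{Wang}. Unnikrishnan and Gillies, who
interpreted the comparison as a test of the SEP, used the Virgo cluster to
obtain $|\Delta|\leq6\times10^{-10}$ \cite{UG}. The tightest figure known to us
is that of Wei et al., $|\Delta|<4.6\times10^{-11}$, based on a larger mass for
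the same cluster \cite{Wei}.

Limits based on a selected mass presume that the omitted masses can only add to
the delay. Minazzoli, Johnson-McDaniel and Sakellariadou showed why this is
unsafe \cite{MJS}. The Newtonian sum over all masses diverges. If it is made
finite by a choice of coordinates, the result depends on that choice and the
masses contribute with either sign. They concluded that the standard method
gives no conservative limit. Statistical methods that use only the fluctuations
of the potential have been developed for photons
\cite{Nusser,Bartlett,Reischke}. For the GW there is a further obstacle. With
only one confirmed event, a constant difference of speeds, which is equivalent
to a shift of the zero of the potential, can cancel any anomalous delay. Romano
met the same degeneracy for a GW speed linear in the redshift. His limit on the
slope weakens from about $10^{-13}c$ to more than $10c$ when the constant term
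is left free \cite{Romano}.

We address both difficulties, starting from the requirement that a potential
with observable effects be a causal scalar field. The idea that distant matter
produces a finite potential of order $c^{2}$ is due to Sciama \cite{Sciama},
and the field equation we use, with its homogeneous solution, is familiar from
scalar-tensor cosmology \cite{BD,DN}. Applied to the Shapiro test, it restores
the argument from selected masses and improves the limit by six orders of
magnitude. It also implies that the potential grows with time. \emph{A constant
can therefore cancel the anomalous delay at only one source distance, and the
distance of a merger is a matter of chance.} That a tuned equality of the two
speeds is fragile has been stressed for dark energy models \cite{CV}. Here we
obtain a confidence limit that holds however the constant is tuned.

\section{Sensitivity of the Shapiro delay test}

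We set $c=1$, so that 1 Mpc $=1.029\times10^{14}$ s. The background is the flat
metric $ds^{2}=a^{2}(-d\eta^{2}+d\mathbf{x}^{2})$ with $a=1$ today, containing
matter, radiation and a cosmological constant. Dots and primes denote
derivatives with respect to the cosmic time $t$ and the conformal time $\eta$.
We use $\Omega_{m}=0.315$, $H_{0}^{-1}=4448$ Mpc and $H_{0}t_{0}=0.951$, with
last scattering at $a_{\ast}=1/1091$ and matter-radiation equality at
$a_{\rm eq}=1/3400$ \cite{Planck}.

The test model consists of two hypotheses. The first is the usual one. Relative
to light, the GW have the refractive index
\begin{equation}
n=1+2\Delta\,(U+C) \label{index}
\end{equation}
in the cosmic rest frame, where a static mass contributes $GM/r$ to $U$. We
have added a constant $C$, which represents both an unknown zero of the
potential and a difference of speeds unrelated to any mass. The limits of
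\cite{GRB,UG,Wei} assume $C=0$.

The second hypothesis says what $U$ means in a universe full of matter. A
difference of arrival times is observable, so $U$ must be a scalar and cannot
be a coordinate-dependent part of the metric. We take it to be the retarded
solution of
\begin{equation}
\Box U=-4\pi G\rho, \label{wave}
\end{equation}
where $\rho$ is the rest mass density. There is little freedom in this choice.
A linear second order scalar operator built from the metric, with no new length
scale, has the form $\Box-\xi R$. Matter contributes $8\pi G\rho$ to $R$, so a
mass would act with the strength $(1-2\xi U)M$. Only $\xi=0$ preserves the
superposition of the potentials $GM/r$ assumed in the earlier tests. For an
isolated static mass Eq.~(\ref{wave}) gives back $GM/r$, so our $\Delta$ is the
parameter constrained in those tests.

Consider a source at the comoving distance $D$ in the direction $\mathbf{e}$.
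To first order in $\Delta$, the excess travel time of the GW is
\begin{equation}
\delta t=\Delta\,XD,\qquad
X=\frac{2}{D}\int_{0}^{D}\left[U(\eta_{0}-r,r\mathbf{e})+C\right]dr.
\label{delay}
\end{equation}
If the observation shows that $|\delta t|\leq\tau$, then
$|\Delta|\leq\tau/(|X|D)$. The sensitivity is thus set by the timing ratio
$\tau/D$ and by the potential factor $X$.

The host galaxy of GW170817 is at $40.7\pm1.4\pm1.9$ Mpc \cite{Cantiello}, and
we adopt $D\geq35$ Mpc. The limits of \cite{Wang,UG,Wei} take the observed lag
as the largest possible anomaly. For comparison with them we use $\tau=1.79$ s,
or
\begin{equation}
|\Delta X|\leq5.0\times10^{-16}. \label{narrow}
\end{equation}
If the gamma rays may leave between 0 and 10 s after the merger, as allowed in
\cite{GRB}, then $-1.79\ {\rm s}\leq\delta t\leq8.31$ s, and
\begin{equation}
-5.0\times10^{-16}\leq\Delta X\leq2.31\times10^{-15}. \label{wide}
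\end{equation}
These are the known limits on the mean speed of the GW along the path. What
remains is to determine $X$, for which the Virgo cluster estimates give
$10^{-6}$ to $10^{-5}$. We need three properties of Eq.~(\ref{wave}).

The first is that \emph{every mass contributes to $U$ with the same sign}. For
$\psi=aU$ the equation reads
\begin{equation}
\psi''-\nabla^{2}\psi=4\pi Ga^{3}\rho+V\psi,\qquad
V=\frac{a''}{a}=\frac{4\pi G}{3}a^{2}(\rho_{\rm tot}-3p_{\rm tot})\geq0.
\end{equation}
Let $K$ be the retarded integral of flat space,
\begin{equation}
(Kf)(\eta,\mathbf{x})=\int
\frac{f(\eta-|\mathbf{x}-\mathbf{y}|,\mathbf{y})}
{4\pi|\mathbf{x}-\mathbf{y}|}\,d^{3}y .
\end{equation}
For a bounded source acting after any time $\eta_{i}>0$, the retarded solution
is
\begin{equation}
\psi=\sum_{j=0}^{\infty}(KV)^{j}\psi_{0},\qquad
\psi_{0}=K(4\pi Ga^{3}\rho). \label{series}
\end{equation}
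If $|f|\leq h(\eta)$, then $|Kf|\leq\int_{\eta_{i}}^{\eta}(\eta-s)h(s)\,ds$.
The $j$th term is therefore at most
$\sup\psi_{0}\,[V_{\max}(\eta-\eta_{i})^{2}]^{j}/(2j)!$, and the series
converges. Every term is nonnegative. Hence any part of the matter, acting
during any part of the cosmic history, gives a lower limit on $U$.

The second property is that \emph{the total potential is finite and large}.
Write $U=\bar{U}(t)+u$, where $\bar{U}$ is produced by the mean density
$\bar{\rho}=\rho_{0}/a^{3}$ and $u$ by the inhomogeneities.
Equation~(\ref{wave}) gives $d(a^{3}\dot{\bar{U}})/dt=4\pi G\rho_{0}$, so that
\begin{equation}
\dot{\bar{U}}=4\pi G\bar{\rho}\,t. \label{rate}
\end{equation}
The two homogeneous source-free solutions are the constant, which we keep as
$C$, and $\int dt/a^{3}$, which is singular at $t=0$ and absent from the
retarded solution. In the radiation era $\bar{\rho}t\propto t^{-1/2}$, which is
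integrable. Thus $\bar{U}$ is finite without any subtraction.

For a lower limit we keep only the source after last scattering, which replaces
$t$ by $t-t_{\ast}$ in Eq.~(\ref{rate}). The Friedmann equations give
$4\pi G\bar{\rho}=-\dot{H}-16\pi G\rho_{r}/3$, where $\rho_{r}$ is the
radiation density. An integration by parts yields
\begin{equation}
\bar{U}(t_{0})\geq\ln\frac{1}{a_{\ast}}-H_{0}(t_{0}-t_{\ast})
-\frac{16\pi G}{3}\int_{t_{\ast}}^{t_{0}}\rho_{r}\,(t-t_{\ast})\,dt.
\end{equation}
Define $H_{m}^{2}=8\pi G\bar{\rho}/3$. Since $H\geq H_{m}$, we have
$dt\leq da/(aH_{m})$ and $t\leq2/(3H_{m})$. Also
$16\pi G\rho_{r}/3=2H_{m}^{2}a_{\rm eq}/a$. The radiation term is therefore at
most $(4a_{\rm eq}/3)\int da/a^{2}$, and
\begin{equation}
\bar{U}(t_{0})\geq\ln\frac{1}{a_{\ast}}-H_{0}t_{0}
-\frac{4a_{\rm eq}}{3a_{\ast}}=6.99-0.95-0.43=5.61. \label{depth}
\end{equation}

The third property is that \emph{the potential has always grown, in conformal
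time, at least as fast as it does today}. By Eq.~(\ref{rate}),
$\bar{U}'=4\pi G\rho_{0}t/a^{2}$. Because $p_{\rm tot}\leq\rho_{\rm tot}/3$, we
have $d(1/H)/dt\leq2$ and so $Ht\geq1/2$. Then
$d\ln(t/a^{2})/dt=1/t-2H\leq0$. At all past times, therefore,
\begin{equation}
\bar{U}'\geq\kappa\equiv\frac{3}{2}\Omega_{m}H_{0}^{2}t_{0}=0.449H_{0}
\simeq1.0\times10^{-4}\ {\rm Mpc}^{-1}. \label{drift}
\end{equation}
The epoch before last scattering supplies only the fraction
$t_{\ast}/t_{0}\simeq3\times10^{-5}$ of $\kappa$, so neither Eq.~(\ref{depth})
nor the value of $\kappa$ is sensitive to the physics of the early universe.

Finally we need the size of $u$. Well inside the horizon it is the usual
Newtonian potential of the density contrast, of order $10^{-4}$ or less. Let
$u_{0}$ be its value here and $\langle u\rangle$ its average along the line of
sight. For sources within 160 Mpc we adopt
\begin{equation}
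|\langle u\rangle-u_{0}|\leq\epsilon=5\times10^{-5}. \label{eps}
\end{equation}
This is an astrophysical input, based on galaxy flows. In linear theory a flow
of speed $v$ corresponds to the acceleration
$g=\frac{3}{2}\Omega_{m}^{0.45}H_{0}v$. Even a flow of 600 km/s, coherent over
the full 160 Mpc, gives only $gD/2=3.2\times10^{-5}$. A rich cluster near the
path contributes of order $10^{-5}$ or less. We neglect the metric
perturbations in Eqs.~(\ref{wave}) and (\ref{delay}), which give relative
corrections of order $10^{-4}$.

\section{Cosmological GW tests of the SEP}

We begin with $C=0$, as in the earlier tests. Along the path of GW170817,
$\bar{U}$ differs from its present value by less than $0.01$, and $u$ is
smaller still. By Eq.~(\ref{depth}), $U>5.5$ on the whole path, so $X>11$.
Equation~(\ref{narrow}) then gives
\begin{equation}
|\Delta|<4.6\times10^{-17}\qquad(C=0), \label{resultA}
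\end{equation}
and Eq.~(\ref{wide}) gives $-4.6\times10^{-17}<\Delta<2.1\times10^{-16}$. The
limit (\ref{resultA}) is $10^{7}$ times tighter than that of \cite{UG} and
$10^{6}$ times tighter than that of \cite{Wei}.

A large gain remains even if the distant universe is left out. By the first
term of Eq.~(\ref{series}), matter at the mean density within a radius $r$ of a
point contributes at least $2\pi G\rho_{0}r^{2}=\frac{3}{4}\Omega_{m}(H_{0}r)^{2}$.
For $r=300$ Mpc, where the Newtonian description is adequate, this is
$1.07\times10^{-3}$, and it already gives $|\Delta|<2.4\times10^{-13}$.

We now let $C$ be arbitrary. For any $\Delta$ there is a value of $C$ that
makes $X$ vanish for GW170817, so the timing of this event alone excludes no
$\Delta$ with certainty. However, $C$ cannot depend on where a binary happens
to merge. Suppose that we can find $y>0$ such that, for a randomly occurring
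source,
\begin{equation}
P(|X|\leq y)\leq\alpha\quad\hbox{for every }C. \label{anti}
\end{equation}
Consider the rule that reports
\begin{equation}
|\Delta|\leq\frac{\tau}{yD}. \label{rule}
\end{equation}
If the report is false, then $|\Delta X|\leq\tau/D<|\Delta|y$, and so $|X|<y$.
This has probability at most $\alpha$. Thus Eq.~(\ref{rule}) is a limit at the
confidence level $1-\alpha$, for all values of $\Delta$ and $C$. When no
counterpart is seen, no limit is reported and no error is made. The efficiency
of the gamma ray search therefore does not enter.

To establish Eq.~(\ref{anti}), we split Eq.~(\ref{delay}) as
\begin{equation}
X=\bar{X}(D)+2(C+u_{0})+2(\langle u\rangle-u_{0}),\qquad
\bar{X}(D)=2\int_{0}^{1}\bar{U}(\eta_{0}-sD)\,ds. \label{split}
\end{equation}
By Eq.~(\ref{drift}),
\begin{equation}
\frac{d\bar{X}}{dD}=-2\int_{0}^{1}s\,\bar{U}'(\eta_{0}-sD)\,ds\leq-\kappa.
\label{slope}
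\end{equation}
If $|X|\leq y$, then Eq.~(\ref{eps}) implies
$|\bar{X}(D)+2(C+u_{0})|\leq y+2\epsilon$. By Eq.~(\ref{slope}), this confines
$D$ to an interval of length at most $2(y+2\epsilon)/\kappa$, the same in all
directions. \emph{The constant $C$ sets the radius of the shell in which the
violation is hidden, but it cannot make the shell thicker than this.} If the
probability density of $D$ is at most $1/L$, the probability of the shell is at
most $2(y+2\epsilon)/(\kappa L)$. Hence Eq.~(\ref{anti}) holds with
$y=\alpha\kappa L/2-2\epsilon$, provided this is positive, and
\begin{equation}
|\Delta|\leq\frac{\tau/D}{\alpha\kappa L/2-2\epsilon}
\quad\hbox{at the confidence level }1-\alpha. \label{general}
\end{equation}
No independence between the sources and the fluctuations $u$ has been assumed.

We apply the rule to the first binary neutron star merger detected in GW, which
was GW170817, and so make no selection among events. We model the mergers as a
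Poisson process uniform in volume. Given the time of the first detection, its
distance has a density proportional to $D^{2}f$, where $f$ is the fraction of
sky positions and orientations detectable at that time. For nearly aligned
detectors with the horizon distance $D_{h}$, the standard approximation is
\cite{Finn}
\begin{equation}
f=\frac{(1+\theta)(4-\theta)^{4}}{256},\qquad
\theta=\frac{4D}{D_{h}}\leq4.
\end{equation}
Here $\int_{0}^{4}\theta^{2}f\,d\theta=32/21$. The maximum of $\theta^{2}f$ is
$0.863$, attained at the positive root of $7\theta^{2}-6\theta-8=0$. The
density of $D$ is thus at most $(4/D_{h})(21/32)(0.863)<2.27/D_{h}$. At the
time of the event the two LIGO detectors had horizons of 218 and 107 Mpc for a
signal-to-noise ratio of 8 \cite{GW170817}. For the conventional network
threshold of 12, $D_{h}=\frac{2}{3}(218^{2}+107^{2})^{1/2}=162$ Mpc, and a
lower threshold would only increase it. We may therefore take $L=70$ Mpc.

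For $\alpha=0.1$ the denominator of Eq.~(\ref{general}) is $2.5\times10^{-4}$.
Equation~(\ref{narrow}) gives
\begin{equation}
|\Delta|\leq2.0\times10^{-12}\qquad
(\hbox{any }C,\ 90\%\hbox{ confidence}), \label{resultB}
\end{equation}
and Eq.~(\ref{wide}) gives $|\Delta|\leq9.3\times10^{-12}$. The limit
(\ref{resultB}) is 300 times tighter than that of \cite{UG} and 23 times
tighter than that of \cite{Wei}, although both of those assume $C=0$.

The dependence on the inputs can be read from Eq.~(\ref{general}). At 95\%
confidence the limit (\ref{resultB}) becomes $6.7\times10^{-12}$. Doubling
$\epsilon$ changes it to $3.4\times10^{-12}$. The clustering of galaxies enters
only through the probability of a full-sky shell of thickness $\alpha L=7$ Mpc.
If clustering doubled that probability, the limit would again be
$6.7\times10^{-12}$.

Equation~(\ref{resultB}) is a frequentist limit, and should not be read as a
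posterior interval for a flat prior on $C$. It says that, for larger
$|\Delta|$, no value of $C$ makes so close a coincidence of arrival times
likely. As with other confidence intervals from a single observation
\cite{Single}, it relies on a reference value fixed before the measurement.
Here that value is the prediction $\delta t=0$ of general relativity.

For positive $\Delta$, cosmic rays give a check that does not use the
distribution of distances. The absence of gravitational Cherenkov losses
requires $n-1<2\times10^{-15}$ in the Galaxy, if the most energetic cosmic rays
are protons and Eq.~(\ref{index}) extends to the gravitons they would emit
\cite{MN}. The local value is $n-1=2\Delta[\bar{U}(t_{0})+u_{0}+C]$, and
$\bar{X}(0)=2\bar{U}(t_{0})$. Equations~(\ref{split}) and (\ref{slope}) give
\begin{equation}
(n-1)-\Delta X\geq\Delta(\kappa D-2\epsilon)\geq3.4\times10^{-3}\Delta.
\end{equation}
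The left side is below $2.5\times10^{-15}$, provided only that the gamma rays
did not leave before the merger. Hence $\Delta<7.4\times10^{-13}$ for every
$C$.

The shell argument also applies to the speed $v_{\rm GW}=1+v_{0}+v_{1}z$ studied
in \cite{Romano}, without any use of Eq.~(\ref{wave}). Since $dz/dr\geq H_{0}$,
the path average of $z$ grows with $D$ at a rate of at least $H_{0}/2$. We may
therefore replace $\Delta$ by $v_{1}$, $\kappa$ by $H_{0}/2$ and $\epsilon$ by
zero in Eq.~(\ref{general}). With $\tau=8.31$ s,
\begin{equation}
|v_{1}|\leq\frac{4\tau}{\alpha H_{0}LD}<6\times10^{-12}\qquad
(\hbox{any }v_{0},\ 90\%\hbox{ confidence}).
\end{equation}
The range obtained in \cite{Romano} for free $v_{0}$, from the comparison of
luminosity distances, is $-88.1<v_{1}<10.5$.

For completeness, we examine what survives if Eq.~(\ref{wave}) is rejected and
$U$ is identified with the zero-mean potential of linear perturbation theory,
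as in \cite{Nusser,Bartlett,Reischke}. There is then no mean growth, but
Eq.~(\ref{anti}) can be obtained from the Gaussian statistics of the long
wavelength modes. For $H_{0}<k<0.003\ {\rm Mpc}^{-1}$, the primordial curvature
power exceeds $2.1\times10^{-9}$ \cite{Planck} and the transfer function
exceeds $0.9$ \cite{EH}. The potential is $3/5$ of the curvature perturbation
times the transfer function, reduced by a further factor $0.78$ at late times.
These modes are practically constant along the path, and contribute to the mean
of $U$ a Gaussian term of variance
\begin{equation}
\sigma^{2}\geq(0.6\times0.78\times0.9)^{2}(2.1\times10^{-9})\ln13
>(3\times10^{-5})^{2}.
\end{equation}
Fix all the other modes, and any $C$ that is independent of those in this band.
The density of $X$ is then at most $1/(2\sigma\sqrt{2\pi})$, so
Eq.~(\ref{anti}) holds with $y=\alpha\sigma\sqrt{2\pi}$. With
Eq.~(\ref{narrow}), this gives $|\Delta|<7\times10^{-11}$ at 90\% confidence.
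That is tighter than the limits of \cite{Wang,UG}, but slightly weaker than the
nominal figure of \cite{Wei}. Our gain over that figure does depend on the mean
density of matter being a source of $U$.

\section{Concluding remarks}

When the potential $GM/r$ of the Shapiro test is extended to a retarded scalar
field, it is finite, independent of the coordinates and increasing with every
added mass. This removes, within the test model, the objections raised in
\cite{MJS}. GW170817 then gives $|\Delta|<5\times10^{-17}$ if no constant is
added to the potential, and $|\Delta|\leq2\times10^{-12}$ at 90\% confidence
whatever constant is added.

These limits concern an unscreened, long range coupling of the form
(\ref{index}). They do not bound the Nordtvedt parameter of massive bodies.
Brans-Dicke theory, for example, violates the SEP and yet has $\Delta=0$, so
the lunar and pulsar tests remain independent of this one.

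A second event at a different distance will make the statistical argument
unnecessary. Subtracting Eq.~(\ref{split}) for the two events eliminates $C$
and gives
\begin{equation}
|\Delta|\leq\frac{\tau_{1}/D_{1}+\tau_{2}/D_{2}}
{\kappa|D_{2}-D_{1}|-4\epsilon},
\end{equation}
whenever the denominator is positive. One more merger at 200 Mpc, with a
similar lag of the gamma rays, would reach
$|\Delta|\lesssim4\times10^{-14}$ for every choice of the zero of the
potential.

\begin{thebibliography}{99}

\bibitem{Will} C. M. Will, Living Rev. Relativ. \textbf{17}, 4 (2014).

\bibitem{LLR} F. Hofmann and J. M\"{u}ller, Class. Quantum Grav. \textbf{35},
035015 (2018).

\bibitem{Triple} A. M. Archibald et al., Nature \textbf{559}, 73 (2018);
G. Voisin et al., Astron. Astrophys. \textbf{638}, A24 (2020).

\bibitem{Shapiro} I. I. Shapiro, Phys. Rev. Lett. \textbf{13}, 789 (1964).

\bibitem{GW170817} B. P. Abbott et al., Phys. Rev. Lett. \textbf{119}, 161101
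(2017).

\bibitem{GRB} B. P. Abbott et al., Astrophys. J. Lett. \textbf{848}, L13
(2017).

\bibitem{Wang} H. Wang et al., Astrophys. J. Lett. \textbf{851}, L18 (2017).

\bibitem{UG} C. S. Unnikrishnan and G. T. Gillies, \textit{Gravitational Wave
Test of the Strong Equivalence Principle}, arXiv preprint (July 2020).

\bibitem{Wei} J.-J. Wei et al., JCAP \textbf{11}, 035 (2017),
arXiv:1710.05860.

\bibitem{MJS} O. Minazzoli, N. K. Johnson-McDaniel and M. Sakellariadou, Phys.
Rev. D \textbf{100}, 104047 (2019).

\bibitem{Nusser} A. Nusser, Astrophys. J. Lett. \textbf{821}, L2 (2016).

\bibitem{Bartlett} D. J. Bartlett, D. Bergsdal, H. Desmond, P. G. Ferreira and
J. Jasche, Phys. Rev. D \textbf{104}, 084025 (2021).

\bibitem{Reischke} R. Reischke and S. Hagstotz, arXiv:2302.10072.

\bibitem{Romano} A. E. Romano, arXiv:2309.10903.

\bibitem{Sciama} D. W. Sciama, Mon. Not. R. Astron. Soc. \textbf{113}, 34
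(1953).

\bibitem{BD} C. Brans and R. H. Dicke, Phys. Rev. \textbf{124}, 925 (1961).

\bibitem{DN} T. Damour and K. Nordtvedt, Phys. Rev. D \textbf{48}, 3436 (1993).

\bibitem{CV} P. Creminelli and F. Vernizzi, Phys. Rev. Lett. \textbf{119},
251302 (2017).

\bibitem{Planck} N. Aghanim et al. (Planck Collaboration), Astron. Astrophys.
\textbf{641}, A6 (2020).

\bibitem{Cantiello} M. Cantiello et al., Astrophys. J. Lett. \textbf{854}, L31
(2018).

\bibitem{Finn} L. S. Finn, Phys. Rev. D \textbf{53}, 2878 (1996); L. S. Finn
and D. F. Chernoff, Phys. Rev. D \textbf{47}, 2198 (1993).

\bibitem{Single} N. M. Blachman and R. E. Machol, IEEE Trans. Inf. Theory
\textbf{33}, 373 (1987).

\bibitem{MN} G. D. Moore and A. E. Nelson, JHEP \textbf{09}, 023 (2001).

\bibitem{EH} D. J. Eisenstein and W. Hu, Astrophys. J. \textbf{496}, 605
(1998).

\end{thebibliography}

\end{document}
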